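# Proof of chaos along the reactive and dissipative routes in nonreciprocal Stuart–Landau lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of Stuart–Landau rings associate spatiotemporal chaos with three conditions: an elliptic spectrum, a positive linear growth rate, and Kerr-type nonlinearity. We prove that these conditions are sufficient for chaos, in the sense of positive topological entropy. For linearly damped oscillators with reactive or dissipative coupling, at every parameter value satisfying them, the infinite chain has a bounded invariant set with positive entropy in both time and space. Below the linear threshold all bounded solutions decay. In an explicit range next to the onset of each route, every sufficiently large even ring is also chaotic, with a number of positive Lyapunov exponents proportional to its size. Both routes reduce to a sequence of modulational bursts governed by an explicit one-dimensional map. The elliptic spectrum is not necessary when the coupling constant is complex.

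## I. Introduction

Nonreciprocal interactions generate traveling, oscillating, and turbulent states in active matter, photonics, and driven lattices [1,2]. Numerical studies have found extensive chaos in nonreciprocal flocks [3] and a rapid transition to chaos in directed oscillator rings [4]. In the Hatano–Nelson ring with Kerr nonlinearity, Longhi showed that plane waves are modulationally unstable and observed numerically that the resulting disorder halts their growth [5].

For Stuart–Landau rings, Ryu identified two routes to spatiotemporal chaos [6]. With reactive coupling, chaos appears beyond a finite asymmetry. With dissipative coupling, any asymmetry appears to suffice. Ryu proposed that chaos requires (i) an elliptic distribution of Jacobian eigenvalues, (ii) a positive maximal real part, and (iii) Kerr-type nonlinearity. The evidence consists of simulations at selected parameters and the spectrum at the origin. We know of no proof of chaos in this model. The proof of space-time chaos by Turaev and Zelik concerns a quintic Ginzburg–Landau equation with broken phase symmetry [7].

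Here we prove that (i)–(iii) imply chaos on the infinite chain throughout their range of validity, and on finite rings near both onsets. We reduce the lattice to a two-mode system of the type used for coupled polariton condensates [8], where chaos has been found numerically [9,10]. One-dimensional maps have been used for related three-wave models, numerically [11] and in the limit of weak growth [12]. Delayed loss of stability [13] and the study of lattice chaos through traveling waves [14] are also established ideas. Our contribution is a rigorous return map for this lattice, together with the observation that a small time lag between neighboring sites makes that map chaotic at every detuning.

Section II sets up the model and its reduction. Section III states and proves the results and applies them to each route. Section IV discusses their scope.

## II. Model and Methods

We study the model of Ref. [6],

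$$
\dot z_j=(\mu+i\omega-\xi|z_j|^2)z_j+K(J_Lz_{j+1}+J_Rz_{j-1}),\tag{1}
$$

with $\mu<0$, $J_L+J_R=1$, and $\Delta J=J_L-J_R$. The lattice is a ring of $N$ sites or the infinite chain with bounded amplitudes. The nonlinearity is of Kerr type, $\xi=i\xi_I\neq0$, unless stated otherwise. The Jacobian at the origin has eigenvalues

$$
\lambda(q)=\mu+i\omega+K(\cos q+i\Delta J\sin q),
$$

where $q\in(2\pi/N)\mathbb Z$ on a ring. Define the scaled growth rate and detuning

$$
\gamma(q)=\frac{\operatorname{Re}\lambda(q)}{|\mu|},\qquad 
B(q)=\operatorname{sgn}(\xi_I)\,\frac{\omega-\operatorname{Im}\lambda(q)}{|\mu|},
$$

and write $\gamma_q=d\gamma/dq$. Our hypothesis is that the spectrum crosses the imaginary axis with positive detuning:

**(H)** There is a $q_*$ with $\gamma(q_*)=0$, $\gamma_q(q_*)\ne0$, and $B_*:=B(q_*)>0$.

For reactive or dissipative coupling, (H) is equivalent to conditions (i) and (ii), as shown in Secs. III E and III F. By *chaos* we mean positive topological entropy on a compact invariant set.

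Complex conjugation allows us to take $\xi_I>0$. We look for solutions

$$
z_j(t)=\sqrt{2|\mu|/\xi_I}\;e^{i(\omega t+qj)}\,\psi_{j\bmod2}(2|\mu|t+j\tau),\tag{2}
$$

where $\psi=(\psi_0,\psi_1)$ and $\tau$ is a time lag. Let $E$ exchange the two components, and let a prime denote differentiation in the argument $s$ of $\psi$. Equation (1) holds if

$$
\psi'(s)=\mathcal N(\psi(s))+a_+E\psi(s+\tau)+a_-E\psi(s-\tau),\tag{3}
$$

where

$$
\mathcal N_\alpha(\psi)=-(\tfrac12+i|\psi_\alpha|^2)\psi_\alpha,\qquad 
a_+=\frac{KJ_Le^{iq}}{2|\mu|},\qquad a_-=\frac{KJ_Re^{-iq}}{2|\mu|}.
$$

Note that $a_++a_-=\frac12(1+\gamma-iB)$. Differentiating this in $q$ gives $\operatorname{Im}(a_+-a_-)=-\gamma_q/2$. For $\tau=0$, Eq. (3) becomes

$$
\psi'=F_B(\psi)+\tfrac{\gamma}{2}E\psi,\qquad F_B(\psi):=\mathcal N(\psi)+\tfrac12(1-iB)E\psi .\tag{4}
$$

The marginal system $\psi'=F_B(\psi)$ has explicit bursts. For $B>0$, introduce

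$$
v=\tfrac B2|\psi_0+\psi_1|^2,\quad w=\tfrac B2|\psi_0-\psi_1|^2,\quad 
Z=|\psi_0|^2-|\psi_1|^2,\quad Q=2B\operatorname{Im}(\bar\psi_0\psi_1).
$$

These satisfy $4vw=Q^2+B^2Z^2$. For $v>0$, the triple $(v,Z,Q)$ determines $\psi$ up to a common phase, and $E$ acts as $(Z,Q)\mapsto(-Z,-Q)$. Direct differentiation gives

$$
v'=-\tfrac12ZQ,\quad w'=-2w+\tfrac12ZQ,\quad Z'=Q-Z,\quad Q'=-Q+(v-w-B^2)Z.\tag{5}
$$

The plane waves $Z=Q=0$ form a line of equilibria. For $v>B^2$ we label them by

$$
\ell=\sqrt{v-B^2}.
$$

Their transverse eigenvalues are $-1\pm\ell$, so they are unstable for $\ell>1$.

The quantity $D=Z^2/4-w$ obeys $D'=-2D$. On $D=0$, Eq. (5) has, for each $r>0$, the solution

$$
Z=2r\operatorname{sech}rs,\quad Q=\eta Z,\quad v=B^2+\eta^2,\quad w=Z^2/4,\qquad \eta=1-r\tanh rs.\tag{6}
$$

This *burst of size $r$* leaves the plane waves at $\ell=1+r$ and returns at $\ell=|1-r|$.

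## III. Results

**Theorem 1 (infinite chain).** *Under (H), Eq. (1) has a set of uniformly bounded configurations that is compact under sitewise convergence and invariant under time evolution and lattice translation. Both have positive topological entropy on this set.*

**Theorem 2 (finite rings).** *Assume (H) with $B_*\le0.3$. There are positive constants $N_0,h_0,c,\chi,C$ such that every ring of even size $N\ge N_0$ has a compact invariant set with topological entropy at least $h_0$. Every orbit in this set satisfies $|z_j|\le C$ and has at least $cN$ Lyapunov exponents not smaller than $\chi$.*

*Both theorems remain true when a sufficiently small real part is added to $\xi$.*

Linear instability is necessary. Suppose that $\operatorname{Re}\xi\ge0$ and $\max\operatorname{Re}\lambda<0$, and put $x_j=e^{-\delta|j-j_0|}z_j$. The cubic term does not increase $\sum|x_j|^2$, and the weight changes the linear operator by $O(\delta)$. Hence

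$$
\frac d{dt}\sum_j|x_j|^2\le2\,[\max\operatorname{Re}\lambda+O(\delta)]\sum_j|x_j|^2 .
$$

For small $\delta>0$, every bounded solution therefore decays exponentially, uniformly in $j_0$. On a ring the same argument applies with $\delta=0$ and the ring's own eigenvalues.

### A. Return map of the bursts

Both theorems follow from the analysis of

$$
\psi'=F_B(\psi)+\varepsilon f_\varepsilon(\psi),\qquad \varepsilon\downarrow0,\quad B\to B_*>0.\tag{7}
$$

We assume that $f_\varepsilon$ commutes with phase rotations and with $E$. On bounded sets, it is Lipschitz uniformly in $\varepsilon$ and converges uniformly to a limit $f$.

The plane waves remain invariant, but now drift according to $v'=\varepsilon v[u(\ell)+o(1)]$, where $u$ is determined by $f$. Assume that $u>0$ for $\ell>\ell_0$, with $0\le\ell_0<1$. Define $G$ and $\varphi(r)>0$ by

$$
\frac{dG}{d\ell}=\frac{2\ell(\ell-1)}{(B_*^2+\ell^2)\,u(\ell)},\qquad 
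G\big(1+\varphi(r)\big)=G\big(|1-r|\big).\tag{8}
$$

The domain of $\varphi$ consists of those $r\in(0,2)$ with $|1-r|>\ell_0$ for which the second equation has a solution. We will show that a burst of size $r$ is followed by one of size close to $\varphi(r)$.

A burst with $r>1$ returns along the strongly contracting direction. Its displacement from that direction is measured by the Melnikov integral

$$
M(r)=\int_{-\infty}^{\infty}e^{2s}\,(\nabla D\cdot f)\,ds,\tag{9}
$$

evaluated on Eq. (6) at $B=B_*$. By exchange symmetry and the Lipschitz bound, the antisymmetric part of $f$ is $O(|\psi_0-\psi_1|)$. Thus $\nabla D\cdot f=O(w)=O(e^{-2r|s|})$, and $M$ is finite and continuous for $r>1$.

Near the plane waves we use $y_\pm=\ell Z\pm Q$, for which $4vD=y_+y_-$. Working modulo phase rotations and $E$, take the section

$$
\Sigma=\{|Z|=\sigma,\ \ell>1\},
$$

with coordinates $r=\ell-1$ and $p=y_-/y_+$.

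**Lemma 1.** *Let $I$ be a finite union of closed intervals in the domain of $\varphi$, with $M\neq0$ on $I\cap(1,2)$. For every $\delta>0$ there are $\sigma,\Lambda>0$ such that, for all sufficiently small $\varepsilon$, every orbit starting in*

$$
R(I)=\{r\in I,\ |p|\le\Lambda\varepsilon\}\subset\Sigma
$$

*returns transversally to $\Sigma$. The first return time $T$ and the return map $P:(r,p)\mapsto(\bar r,\bar p)$ are continuous, and*

$$
|\bar r-\varphi(r)|<\delta,\qquad |\bar p|\le\tfrac12\Lambda\varepsilon,\qquad 
\left|\varepsilon T-\int_{|1-r|}^{1+\varphi(r)}\frac{2\ell\,d\ell}{(B_*^2+\ell^2)u}\right|<\delta.\tag{10}
$$

*Proof.* Fix $\ell_1$ with $\ell_0<\ell_1<\min_I|1-r|$, and fix $L>1+\max_I\varphi$. We take $\sigma$ small first and then $\varepsilon$. The notation $o(1)$ refers to $\varepsilon\to0$ at fixed $\sigma$. All estimates are uniform on $R(I)$.

Let $y=(y_+^2+y_-^2)^{1/2}$, and consider the region where $\ell_1\le\ell\le L$ and $y$ is small. By exchange symmetry, the perturbation contributes $O(\varepsilon y)$ to $Z'$ and $Q'$. Equation (5) then gives

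$$
y_\pm'=(\pm\ell-1)y_\pm+\Big(-\frac{ZQ}{4\ell}\mp w\Big)Z+O(\varepsilon y),
\qquad 
-\frac{ZQ}{4\ell}\mp w=\mp\frac{y_\pm(B^2Z\pm\ell Q)}{4v\ell}.
$$

Consequently,

$$
\begin{aligned}
y_\pm'&=[\pm\ell-1+O(y^2)]\,y_\pm+O(\varepsilon y),\\
v'&=\varepsilon v\,[u(\ell)+o(1)+O(y)]+O(y^2),\\
p'&=[-2\ell+O(y^2)]\,p+O(\varepsilon)(1+p^2).
\end{aligned}\tag{11}
$$

The last line allows us to fix $\Lambda$, independently of $\sigma$, such that

$$
(\ln|p|)'\le-\ell_1\qquad\text{whenever}\qquad \tfrac12\Lambda\varepsilon\le|p|\le(\Lambda\varepsilon)^{-1}.\tag{12}
$$

*Step 1: the burst.* The point $(r,0)\in\Sigma$ lies on the burst (6) of size $r_\sigma=(r^2+\sigma^2/4)^{1/2}$. It is reached at the time $-s_\sigma$ defined by $2r_\sigma\operatorname{sech}(r_\sigma s_\sigma)=\sigma$. At time $s_\sigma$, that burst again has $Z=\sigma$, now with $\eta=1-r$.

The perturbed orbit stays within $o(1)$ of the burst on $[-s_\sigma,s_\sigma]$. It therefore reaches $\ell=|1-r|+o(1)$ and $y=O(\sigma)$ without meeting $\Sigma$ again. We claim that at this point

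$$
|p|\le(\Lambda\varepsilon)^{-1}.\tag{13}
$$

For $r<1$ this is immediate, since the unperturbed burst has $y_-=0$ there. For $r>1$, integrate $D'=-2D+\varepsilon\nabla D\cdot f_\varepsilon$:

$$
e^{2s_\sigma}D(s_\sigma)=e^{-2s_\sigma}D(-s_\sigma)+\varepsilon\int_{-s_\sigma}^{s_\sigma}e^{2s}\,\nabla D\cdot f_\varepsilon\,ds .
$$

Initially $D=O(\Lambda\varepsilon\sigma^2)$. The right side divided by $\varepsilon$ thus tends to $M(r)\ne0$ as $\varepsilon\to0$ and then $\sigma\to0$. Since $e^{-r_\sigma s_\sigma}\ge\sigma/(4r_\sigma)$, we obtain

$$
\frac1{|p|}=\frac{4v|D|}{y_-^2}\ge c_1\varepsilon\,\sigma^{2/r_\sigma-2},
$$

with $c_1>0$ independent of $\sigma$. The exponent is negative and bounded away from zero, so Eq. (13) holds for small $\sigma$.

*Step 2: relaxation.* While $\ell$ stays bounded away from $1$ from below, Eq. (11) gives $-C_1\le(\ln y)'\le-c_2<0$. Over any time of order $\ln(1/\varepsilon)$, the change in $v$ is then $O(\sigma^2)+o(1)$. This keeps $\ell$ in the required range.

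Together with Eqs. (12) and (13), this gives a time $s_2=O(\ln(1/\varepsilon))$ at which

$$
\ell=|1-r|+O(\sigma^2)+o(1),\qquad \varepsilon^{C_2}\le|y_+|<\varepsilon,\qquad |p|\le\tfrac12\Lambda\varepsilon.
$$

By Eq. (12), the last inequality persists through the next two steps.

*Step 3: slow drift.* Let $s_3>s_2$ be the first time at which $|y_+|=\varepsilon$ or $\ell=L$. Until then,

$$
v'=\varepsilon v[u(\ell)+o(1)],\qquad (\ln|y_+|)'=\ell-1+O(\varepsilon).
$$

The first equation implies $s_3-s_2=O(1/\varepsilon)$. The two together imply $[G(\ell)-\varepsilon\ln|y_+|]'=o(\varepsilon)$. Since $\varepsilon\ln|y_+(s_2)|\to0$,

$$
G(\ell(s))-G(\ell(s_2))=\varepsilon\ln|y_+(s)|+o(1),\qquad s_2\le s\le s_3.
$$

The right side is at most $o(1)$, whereas $G(L)>G(|1-r|)$. Hence $\ell$ does not reach $L$, and $|y_+(s_3)|=\varepsilon$.

At that time $G(\ell(s_3))=G(\ell(s_2))+o(1)$. Also $(\ln|y_+|)'\ge0$, which forces $\ell(s_3)\ge1-O(\varepsilon)$. By Eq. (8), $\ell(s_3)$ is as close to $1+\varphi(r)$ as we wish.

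*Step 4: departure.* Now $\ell-1$ is positive and bounded away from zero. Both $y$ and $|Z|$ grow exponentially, and $|Z|$ reaches $\sigma$ transversally within a time $O(\ln(1/\varepsilon))$. As in Step 2, $\ell$ changes by $O(\sigma^2)+o(1)$.

This is the first return to $\Sigma$, because $\ell<1$ in Step 2 and $|Z|=O(\varepsilon)$ in Step 3. Only Step 3 contributes to $\varepsilon T$ in the limit, which proves Eq. (10). Continuity follows from transversality. ∎

### B. From the return map to chaos

Write $I\to I'$ if $\varphi$ sends the two endpoints of $I$ outside $I'$, to opposite sides of it. The next lemma is a standard use of covering relations [15].

**Lemma 2.** *Let $I_0\subset(1,2)$ and $I_1,\dots,I_m\subset(0,1)$ be closed intervals in the domain of $\varphi$, with $m\ge1$ and $M\ne0$ on $I_0$. Suppose that*

$$
I_m\to I_{m-1}\to\dots\to I_0,\qquad I_0\to I_m,\qquad I_0\to I_{m-1}.\tag{14}
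$$

*For small $\varepsilon$, Eq. (7) has a compact set $\Gamma\subset\mathbb C^2$ invariant under the flow, phase rotations, and $E$. Modulo these symmetries, the flow on $\Gamma$ has positive topological entropy.*

*Proof.* Apply Lemma 1 with $\delta$ smaller than all margins in Eq. (14). For a closed path $I_{k_1}\to\dots\to I_{k_n}\to I_{k_1}$, consider the cyclic equations

$$
P(x_i)-x_{i+1}=0,\qquad x_i=(r_i,p_i)\in R(I_{k_i}).
$$

The $r$-component of the $i$th equation has opposite signs on the two faces where $r_i$ is an endpoint of $I_{k_i}$. Its $p$-component has opposite signs on the faces $p_{i+1}=\pm\Lambda\varepsilon$. The Poincaré–Miranda theorem gives a solution. By compactness, every bi-infinite path is also followed by an orbit.

Let $\Gamma_0$ be the compact set of points whose full $P$-orbits stay in these rectangles. Recording the visits to $R(I_0)$ is continuous, because $R(I_0)$ is disjoint from the other rectangles. The gaps between visits can be chosen to be $m$ or $m+1$ in any order. Thus

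$$
h_{\rm top}(P|_{\Gamma_0})\ge\frac{\ln2}{m+1}.
$$

For $m=1$, counting the sequences gives the better bound $\ln[(1+\sqrt5)/2]$.

Let $\Gamma$ consist of the orbits through $\Gamma_0$ and their symmetry images. By Abramov's formula and the variational principle, the reduced flow has entropy at least $h_{\rm top}(P|_{\Gamma_0})/\max T$. ∎

At fixed $\varepsilon$, this proof uses only strict inequalities on compact orbit segments. It therefore survives uniformly small Lipschitz perturbations that respect the symmetries.

### C. Chaos on the infinite chain

We now prove Theorem 1. The purpose of the lag $\tau$ is to make the drift depend on the amplitude.

We first reduce Eq. (3) to an ordinary differential equation, adapting the special solutions of small-delay theory [16]. Multiply $\mathcal N$ by a smooth function of $|\psi|^2$ that cuts it off outside a large ball. The ball is chosen to contain all orbits used below. Put

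$$
\nu=2\big(\operatorname{Lip}\mathcal N+2|a_+|+2|a_-|\big).
$$

If $e^{\nu|\tau|}\le2$, the integral form of Eq. (3) with $\psi(0)=x$ is a contraction, with factor $1/2$, in the norm $\sup_s e^{-\nu|s|}|\psi(s)|$. Its unique solution $\Psi(s;x)$ satisfies

$$
|\Psi(s;x)-\Psi(s;\tilde x)|\le2e^{\nu|s|}|x-\tilde x|.
$$

By uniqueness, $\Psi$ respects both symmetries and is a flow. Its vector field is

$$
F^\tau(x)=\mathcal N(x)+a_+E\Psi(\tau;x)+a_-E\Psi(-\tau;x),
$$

which is Lipschitz uniformly in $\tau$. The difference

$$
\Psi(\pm\tau;x)-x=\int_0^{\pm\tau}F^\tau(\Psi(s;x))\,ds
$$

has Lipschitz constant $O(\tau)$ and equals $\pm\tau F^0(x)+O(\tau^2)$ on bounded sets. Inside the ball, it follows that

$$
F^\tau=F_B+\tfrac\gamma2E+\tau(a_+-a_-)EF_B+O(\tau^2+|\tau\gamma|),\tag{15}
$$

and that $F^\tau-F_B$ has Lipschitz constant $O(|\tau|+|\gamma|)$.

Fix $\ell_0\in(0,1)$ and put $\theta=2B_*^2+\ell_0^2$. By (H), we can choose $q$ near $q_*$ and $\tau$ such that

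$$
\gamma(q)=-\theta\varepsilon,\qquad \tau=-\frac{2B_*\varepsilon}{\gamma_q(q_*)}.
$$

Equation (15) then has the form (7), with

$$
f=-\tfrac\theta2E\psi+c_*EF_{B_*}(\psi),
$$

where the constant $c_*$ does not depend on $\theta$.

On a plane wave, $F_B(\psi)=-i\Omega\psi$ with $\Omega=(v+B^2)/(2B)$. Hence $v'/v=\gamma-\tau\gamma_q\Omega+o(\varepsilon)$, which gives

$$
u(\ell)=\ell^2-\ell_0^2 .
$$

Furthermore, $\nabla D\cdot(\tfrac12E\psi)=w$. Thus $M(2)$ is an affine function of $\theta$ with nonzero slope $-\int e^{2s}w\,ds$. We choose $\ell_0$ so that $M(2)\ne0$.

It remains to find intervals satisfying Eq. (14). Here $dG/d\ell=(\ell-1)W(\ell)$, with

$$
W(\ell)=\frac{2\ell}{(B_*^2+\ell^2)(\ell^2-\ell_0^2)}.
$$

The function $W$ is positive and strictly decreasing for $\ell>\ell_0$, and it is not integrable at $\ell_0$. For every $x>0$ there is therefore a unique $g(x)\in(0,1-\ell_0)$ with $G(1-g(x))=G(1+x)$. The function $g$ is continuous and increasing, and

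$$
\varphi(g(x))=\varphi(2-g(x))=x .
$$

Since $W$ decreases, $g(x)<x$. The iterates $g^k$ therefore tend to zero. The convergence is uniform, because $g^k(x)\le g^{k-1}(1)$.

For $k\ge1$, set

$$
I_k=[\,g^k(1/k),\ g^k(k+2)\,].
$$

Then $I_k\to I_{k-1}$ for $k\ge2$. Also, $\varphi$ sends the endpoints of $I_1$ to $1$ and $3$, so $I_1\to I_0$ for any closed interval $I_0\subset(1,2)$.

Choose $x_1>0$ so small that $M\ne0$ on $[2-g(x_1),2]$. Next choose $m\ge2$ so large that $I_m\cup I_{m-1}\subset(0,x_1)$. Finally choose $x_2>0$ below both of these intervals. The interval

$$
I_0=[\,2-g(x_1),\ 2-g(x_2)\,]
$$

completes Eq. (14). No restriction on $B_*>0$ has been used.

Lemma 2 now gives a set $\Gamma$ on which the reduced flow has entropy $h_*>0$. Map each $x\in\Gamma$ to the configuration given by Eq. (2) at $t=0$, with $\psi=\Psi(\cdot\,;x)$. This map is continuous for sitewise convergence. It is also injective: the sites $0$ and $1$ determine $(x_0,\Psi_1(\tau;x))$, which differs from $x$ by a map with Lipschitz constant $O(\tau)$.

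The image is thus homeomorphic to $\Gamma$. Time evolution and lattice translation correspond, respectively, to

$$
x\mapsto e^{i\omega t}\Psi(2|\mu|t;x),\qquad x\mapsto e^{iq}E\Psi(\tau;x).
$$

Passing to the quotient by the symmetries shows that their entropies are at least $2|\mu|h_*$ and $|\tau|h_*$. A small real part of $\xi$ changes $F^\tau$ uniformly little, so the remark after Lemma 2 applies. This proves Theorem 1. ∎

### D. Chaos on finite rings

On an even ring we take $\tau=0$ and $q\in(2\pi/N)\mathbb Z$. Equation (4) then has the form (7), with $\varepsilon=\gamma(q)$ and $f=\frac12E\psi$. In this case

$$
u=1,\qquad M(r)=\int e^{2s}w\,ds>0,\qquad 
G(\ell)=2\ell-2B_*\arctan\frac{\ell}{B_*}-\ln\Big(1+\frac{\ell^2}{B_*^2}\Big).
$$

The map $\varphi$ is unimodal and extends continuously to its maximum at $r=1$. We claim that, for $0<B_*\le0.3$,

$$
\varphi(0.59)<1,\qquad \varphi(1.59)<0.59,\qquad \varphi(1)>1.59.\tag{16}
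$$

In terms of

$$
S_B(x,y)=\int_x^y\frac{\ell(\ell-1)}{B^2+\ell^2}\,d\ell,
$$

these inequalities read $S_{B_*}(0.41,2)>0$, $S_{B_*}(0.59,1.59)>0$, and $S_{B_*}(0,2.59)<0$.

For $B_1<B_2$, the ratio $n(\ell)=(B_1^2+\ell^2)/(B_2^2+\ell^2)$ is increasing. Hence $(\ell-1)[n(\ell)-n(1)]\ge0$, and $S_{B_2}\ge n(1)S_{B_1}$. It suffices to check the first two inequalities at $B=0$ and the third at $B=0.3$:

$$
1.59-\ln\frac2{0.41}>0.005,\qquad 1-\ln\frac{1.59}{0.59}>0.008,
$$

$$
2.59-0.3\arctan\frac{259}{30}-\frac12\ln\Big[1+\Big(\frac{259}{30}\Big)^2\Big]<2.59-0.436-2.162<0 .
$$

By Eq. (16), the intervals $I_1=[0.59,1-d]$ and $I_0=[1+d,1.59]$ satisfy Eq. (14) with $m=1$ when $d>0$ is small. On $\Gamma_0$, Eq. (10) gives $\varepsilon T<\ln(1+7/B_*^2)$, since $2.59^2<7$. Returning to the time $t$ and using $2\ln[(1+\sqrt5)/2]>0.96$, we obtain the following bound.

**Proposition 3.** *For each $B_*\in(0,0.3]$ there is an $\varepsilon_0>0$ with the following property. If an even ring has a mode with $0<\gamma(q)<\varepsilon_0$ and $|B(q)-B_*|<\varepsilon_0$, then it has a compact invariant set with*

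$$
h_{\rm top}\ge\frac{0.96\,\operatorname{Re}\lambda(q)}{\ln(1+7/B_*^2)}.\tag{17}
$$

To prove Theorem 2, fix $q_0$ near $q_*$ with $\gamma(q_0)>0$ small. The return map is now smooth. By the variational principle and Ruelle's inequality, it has a hyperbolic ergodic measure of positive entropy on $\Gamma_0$.

Katok's theorem states that, for a smooth surface diffeomorphism, every neighborhood of the support of such a measure contains a uniformly hyperbolic horseshoe [17]. It applies to $P$ near $\Gamma_0$. The horseshoe persists, with uniform entropy and hyperbolicity bounds, for $q$ near $q_0$ and small $\operatorname{Re}\xi$. Every sufficiently large even ring has an allowed wave number in this neighborhood. This gives $N_0$, $h_0$, and $C$.

Along the horseshoe orbits, the four-dimensional linearization of Eq. (4) has one uniformly expanding direction. The other three directions are the contracting direction, the flow direction, and the phase direction. For some $\chi_0>0$, its propagator multiplied by $e^{-\chi_0s}$ therefore has an exponential dichotomy with a one-dimensional unstable subspace. The constants are uniform over the orbits and over these parameters.

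Now linearize the full ring. In the scaled variables of Eq. (2), a perturbation $\zeta_j$ obeys

$$
\zeta_j'=-\tfrac12\zeta_j-i\big(2|\psi_j|^2\zeta_j+\psi_j^2\bar\zeta_j\big)+a_+\zeta_{j+1}+a_-\zeta_{j-1},
$$

where $\psi_j=\psi_{j\bmod2}$. Complexify by treating $\zeta$ and $\bar\zeta$ as independent, and write both as $e^{i\kappa j}$ times a sequence of period two. The system splits into $N/2$ four-dimensional blocks, indexed by $\kappa\in(2\pi/N)\mathbb Z$ modulo $\pi$.

The block $\kappa=0$ is the complexified two-mode linearization. The coefficient matrix of block $\kappa$ differs from it by $O(|\kappa|)$, uniformly in $s$ and $N$. Exponential dichotomies persist, with the same unstable dimension, under uniformly small changes of the coefficients [18].

Thus, for some $\kappa_0\in(0,\pi/2)$ independent of $N$, every block with $|\kappa|\le\kappa_0$ has a Lyapunov exponent of at least $\chi_0$. There are at least $\kappa_0N/\pi-1$ such blocks, and complexification preserves exponents and their multiplicities. Taking $\chi=2|\mu|\chi_0$ completes the proof of Theorem 2. ∎

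### E. Reactive coupling with Kerr-type nonlinearity

For $K=ib$, the spectrum is

$$
\operatorname{Re}\lambda=\mu-b\Delta J\sin q,\qquad \operatorname{Im}\lambda=\omega+b\cos q.
$$

When $|b\Delta J|>|\mu|$, the ellipse crosses the imaginary axis transversally at two points with opposite detunings. Hence (H) holds for either sign of $\xi_I$, with

$$
B_*=\frac{|b|}{|\mu|}\sqrt{1-\frac{\mu^2}{b^2\Delta J^2}} .
$$

The infinite chain is therefore chaotic for every $|b\Delta J|>|\mu|$, and all bounded solutions decay for $|b\Delta J|<|\mu|$. For the values $\mu=-0.5$ and $b=1$ of Ref. [6], the threshold is exactly $J_L=0.75$. Theorem 2 covers large even rings for $0.75<J_L\le0.7528$.

The threshold is also sharp for an explicit family of finite rings. If $N\equiv2\pmod4$, the first modes become unstable at

$$
|b\Delta J|=\frac{|\mu|}{\cos(\pi/N)}.
$$

One of them has $B=|b|\sin(\pi/N)/|\mu|$. If this number is at most $0.3$, Proposition 3 gives chaos on an interval of asymmetries immediately above the ring's linear threshold. For $\mu=-0.5$ and $b=1$, this holds for $N=22,26,30,\dots$

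### F. Dissipative coupling with Kerr-type nonlinearity

For real $K$, the spectrum is

$$
\operatorname{Re}\lambda=\mu+K\cos q,\qquad \operatorname{Im}\lambda=\omega+K\Delta J\sin q.
$$

Condition (H) holds exactly when $|K|>|\mu|$ and $\Delta J\ne0$, with

$$
B_*=\frac{|\Delta J|\sqrt{K^2-\mu^2}}{|\mu|}.
$$

Every nonzero asymmetry thus produces chaos on the infinite chain. Every sufficiently small nonzero asymmetry also produces chaos on all sufficiently large even rings. For $\mu=-0.5$ and $K=1$, Theorem 2 covers $0.5<J_L\le0.586$, which includes the values $0.515$ and $0.55$ simulated in Ref. [6].

Along the ring orbits constructed above, the mean intensity is

$$
\frac1N\sum_j|z_j|^2=\frac{|\mu|}{|\xi_I|}\,\frac{v+w}{B}.
$$

At the start of a burst, $v\simeq B^2+(1+r)^2$ with $0.59\le r\le1.59$. This intensity is therefore of order $1/|\Delta J|$. The chaotic sets recede to infinite amplitude as reciprocity is restored.

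### G. Reciprocal coupling and dissipative nonlinearity

Condition (H) does not require an ellipse. For $\Delta J=0$ and complex $K$, the spectrum is the line segment $\mu+i\omega+K\cos q$. If $|\operatorname{Re}K|>|\mu|$, it crosses the imaginary axis with

$$
B_*=-\operatorname{sgn}(\xi_I)\,\frac{\operatorname{Im}K}{\operatorname{Re}K}.
$$

Theorem 1 applies whenever this number is positive, and Theorem 2 applies when it is also at most $0.3$. Once the coupling has both a reactive and a dissipative part, a reciprocal lattice can be chaotic, so condition (i) is not necessary.

Both theorems also hold for small $\operatorname{Re}\xi>0$. A sufficiently weak dissipative nonlinearity therefore leaves the chaos intact.

## IV. Discussion and Conclusion

For linearly damped oscillators with reactive or dissipative coupling, the three conditions proposed in Ref. [6] imply chaos on the infinite chain at all parameter values. The reactive route begins exactly at linear instability, and the dissipative route needs no minimum asymmetry. Both onsets carry over to large even rings, where the chaotic orbits have an extensive number of unstable directions.

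The two routes share one mechanism. A nearly marginal plane wave grows slowly past its modulational threshold, bursts after a delay, and returns at an amplitude that determines the next burst. In both pure coupling cases, nonreciprocity together with linear instability supplies the marginal, detuned wave that this cycle requires.

The results have definite limits:

- They establish chaotic invariant sets, not attractors. We have not shown that typical initial conditions, or the simulations of Ref. [6], follow these sets.
- The solutions in Theorem 1 are disordered traveling patterns. They have positive entropy per unit time and per lattice site, but do not give positive entropy per unit of space-time volume.
- The ring orbits in Theorem 2 have amplitudes of spatial period two. We have no numerical bound on $N_0$, so the theorem does not certify the particular simulations at $N=100$.
- We have not settled temporal chaos on odd rings or on finite rings with $B_*>0.3$. The cases of real reciprocal coupling and of purely dissipative nonlinearity also remain open.
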